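# The LZ78 Source to Second Order

Claude

*Autonomous unpublished manuscript*

### A Shannon–McMillan–Breiman Theorem with Exact Rate for Every Prior

**Abstract.** Sagan, Dembo, Ho and Weissman proved that the normalized negative log probability of a realization of the LZ78 source converges almost surely to the entropy rate $h$, provided that the prior has full support. We remove this hypothesis and find the next term of the expansion. For every prior with $h>0$, the negative log probability of $n$ symbols is $hn+\frac{hn}{\ln n}(W+\kappa_n+o(1))$, almost surely and in every $L^p$. Here $W$ is a centered function of the node parameters, and $\kappa_n$ is an explicit learning cost, constant outside a lattice case. We also prove an exponential deviation bound valid at every blocklength, and obtain asymptotics for the entropy, the varentropy and the best fixed-length code. Finally, we show for every such prior that the fluctuations remaining once the node parameters are given satisfy a central limit theorem at scale $\sqrt n$.

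## I. Introduction

The LZ78 algorithm [1] induces a family of sequential probability assignments [2], one for each prior $\Pi$ on the probability simplex. Sagan, Dembo, Ho and Weissman [3] studied the processes that these assignments generate. They showed that the entropy rate is $h=\mathbb E_{\Theta\sim\Pi}H(\Theta)$. Their main result [3, Thm. III.1] states that $-\frac1n\ln Q(X^n)\to h$ almost surely when $\Pi$ has full support. For other priors with $h>0$ they obtained convergence in probability. They gave no rate, and listed finer finite-sample results as a direction for further work.

In this paper we prove almost sure convergence for every prior and determine its exact rate. If $h>0$ and the source is not i.i.d., the error per symbol has order $1/\ln n$. It has a deterministic part, which is the cost of learning the parameters of new nodes, and a random part, which is due to nodes near the root. Unless $H(\Theta)$ is constant, the random part makes the varentropy grow like $n^2/\ln^2 n$, and a non-Gaussian law replaces the normal approximation familiar from memoryless sources [4]. These terms also describe the best achievable log loss when the source is used as a benchmark for sequence models, as in [3].

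**Related work.** For memoryless sources, Louchard and Szpankowski [5] found the $n/\ln n$ term of the average LZ78 redundancy. For the present source, the tree after a fixed number of phrases is a split tree in the sense of Devroye [6], and both of our second-order quantities have antecedents in that literature.

The series defining $W$ is Rösler's construction [7] of the Quicksort limit of Régnier [8]. Broutin and Holmgren [9] proved that the normalized path length of a general split tree converges in distribution, and their limit is the law of $-W/h$. Holmgren, Ischebeck and Janson [10] recently obtained mean asymptotics and weak laws for additive functionals of split trees. The weights in our formula (2) are their limiting proportions of nodes with at least $m+1$ descendants. Gaussian corrections to the path-length limit were found by Neininger [11] for binary search trees, and by Grübel and Kabluchko [12] also for recursive trees.

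We need pathwise statements, for a functional that involves the hidden parameters, at a fixed number of symbols and for an arbitrary prior. We prove these directly.

## II. The Source

### A. Preliminaries and Notation

The alphabet $\mathcal A$ has $b\ge2$ letters, and $\Pi$ is any probability law on the simplex $\mathcal M(\mathcal A)$. Logarithms are natural. The positive constants $c,C$ depend only on the priors involved and on any displayed subscript.

**Definition II.1 (Parameters of the Prior).** Let $\Theta\sim\Pi$. Given $\Theta$, let $Y_1,Y_2,\dots$ be i.i.d. with PMF $\Theta$, and put $V=\Theta[Y_1]$. Define
$$h=\mathbb E H(\Theta)=\mathbb E[-\ln V],\qquad d=\mathbb E\|\Theta\|_2^2=\mathbb EV,\qquad \sigma^2=\operatorname{Var}(\ln V).$$
We always have $\mathbb E[1/V]\le b$, and $h>0$ if and only if $d<1$. When $h>0$, we call $\Pi$ *lattice* if $\ln V\in\lambda\mathbb Z$ almost surely for some $\lambda>0$, and we then take $\lambda$ maximal. The symbols $\mathsf e,\mathsf e_i,\mathsf e_u$ denote independent standard exponential variables.

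### B. Definition of the Source

**Construction II.2 (LZ78 Source [3]).** Let $\boldsymbol\Theta=(\Theta_u)_{u\in\mathcal A^*}$ be i.i.d. with law $\Pi$. Set $P_\emptyset=1$ and $P_{ua}=P_u\Theta_u[a]$.

1. Given $\boldsymbol\Theta$, draw i.i.d. infinite strings $\xi_1,\xi_2,\dots$, each having prefix $u$ with probability $P_u$.
2. Start from the tree $\mathcal Z_0=\{\emptyset\}$. The phrase $w_j$ is the shortest prefix of $\xi_j$ outside $\mathcal Z_{j-1}$, and $\mathcal Z_j=\mathcal Z_{j-1}\cup\{w_j\}$.
3. Output the concatenation $\mathbf X=w_1w_2\cdots$.

This is the process of [3], with the node parameters assigned in advance. We denote its law by $Q^\Pi$, and write
$$\imath_n=-\ln Q^\Pi(X^n),\qquad N(\ell)=\sum_{j\le\ell}|w_j|,\qquad T_n=\max\{\ell:N(\ell)\le n\}.$$

For a prior $\Pi'$, let $q^{\Pi'}$ be the $\Pi'$-mixture of i.i.d. laws. Then $Q^{\Pi'}(x^n)=\prod_uq^{\Pi'}(y_u)$, where $y_u$ is the word emitted at node $u$.

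**Definition II.3 (Model Priors).** A *model prior* $\Pi'$ is either $\Pi$ itself or a Dirichlet$(\gamma,\dots,\gamma)$ law. Its log loss on $\mathbf X\sim Q^\Pi$ is $\imath_n^{\Pi'}=-\ln Q^{\Pi'}(X^n)$. We write $\Pi^0$ for the Dirichlet law with $\gamma=1/(b-1)$.

## III. Main Results: Second-Order Entropic Properties

We first define, for $h>0$, the two quantities that make up the second-order term.

**Definition III.1 (Entropy Imbalance).** With $g_u=H(\Theta_u)-h$, let
$$W=\sum_{k\ge0}\sum_{|u|=k}P_ug_u.\tag{1}$$
The terms are centered and orthogonal, and $\mathbb E\sum_{|u|=k}P_u^2=d^k$. So the series converges almost surely and in $L^2$, with $\mathbb EW=0$ and $\mathbb EW^2=\operatorname{Var}H(\Theta)/(1-d)$.

**Definition III.2 (Learning Cost).** For a model prior $\Pi'$, let
$$r_m=\mathbb E\,D\big(\Theta\,\|\,q^{\Pi'}(\cdot|Y^m)\big).$$
When $\Pi'=\Pi$, this is $I(\Theta;Y_{m+1}|Y^m)$. Let $Z=\sum_{i\ge0}\mathsf e_iV_1\cdots V_i$, with $V_i$ independent copies of $V$, and let $\Gamma_m$ be an independent Gamma$(m,1)$ variable. If $\Pi$ is not lattice, define the constant functions
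$$\kappa^{\Pi'}=\varphi=\frac1h\sum_{m\ge0}r_m\,\mathbb E\frac1{\Gamma_{m+1}+Z}.\tag{2}$$
If $\Pi$ is lattice, define the $\lambda$-periodic functions
$$\varphi(s)=\frac\lambda h\sum_{j\in\mathbb Z}\mathbb E\,\tilde r(e^{s+j\lambda}-Z),\qquad \kappa^{\Pi'}(s)=\int_0^1\varphi(s+\ln v)\,dv,\tag{3}$$
where $\tilde r(x)=\sum_mr_me^{-x}x^m/m!$ for $x\ge0$ and $\tilde r(x)=0$ for $x<0$. Lemma V.3 shows that these functions are finite and continuous. We abbreviate
$$\kappa=\kappa^\Pi,\qquad\kappa^0=\kappa^{\Pi^0},\qquad\kappa_n=\kappa\big(\ln(hn/\ln n)\big),$$
and define $\kappa_n^{\Pi'}$ and $\kappa^0_n$ in the same way.

**Theorem III.3 (Second-Order Shannon–McMillan–Breiman Theorem).** *For every prior $\Pi$, $\imath_n/n\to h$ almost surely. More precisely, if $h>0$, then almost surely*
$$\imath_n=hn+\frac{hn}{\ln n}\big(W+\kappa_n+o(1)\big).\tag{4}$$
*If $h=0$, then $\imath_n/\sqrt{2n}\to H(\mathbb E\Theta)$ almost surely.*

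**Theorem III.4 (Finite-Sample Bound).** *If $h>0$, then for all $n\ge2$ and $x\ge0$,*
$$\Pr\Big\{|\imath_n-hn|>x\frac n{\ln n}\Big\}\le2e^{-cx}.\tag{5}$$
*The $o(1)$ in (4) tends to zero in $L^p$ for every $p<\infty$.*

**Corollary III.5 (Entropy, Varentropy and Source Coding).** *If $h>0$, then*
$$H(X^n)=hn+\frac{hn}{\ln n}(\kappa_n+o(1)),\qquad \operatorname{Var}\imath_n=\Big(\frac{h^2\operatorname{Var}H(\Theta)}{1-d}+o(1)\Big)\frac{n^2}{\ln^2n}.$$
*For $0<\varepsilon<1$, let $M^*(n,\varepsilon)$ be the least size of a subset of $\mathcal A^n$ with probability at least $1-\varepsilon$. If $W$ has a unique $(1-\varepsilon)$-quantile $z_\varepsilon$, then*
$$\ln M^*(n,\varepsilon)=hn+\frac{hn}{\ln n}(z_\varepsilon+\kappa_n+o(1)).$$

Neither the scale in (4) nor the form of the tail in (5) can be improved.

**Proposition III.6 (Sharpness).** *Let $h>0$.*

1. *If $H(\Theta)$ is not almost surely constant, then $W$ has no atoms and is not Gaussian.*
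2. *Unless $\Pi$ is a point mass, $0<\limsup_n\frac{\ln n}n|\imath_n-hn|<\infty$ almost surely.*
3. *If $\Pi$ has an atom at a vertex of the simplex, then for each $x\ge1$ the probability in (5) is at least $e^{-Cx}$ for all large $n$.*

We next go beyond the second term. For non-lattice $\Pi$, put $L(t)=t\ln((b-1)t/e)$, and let $t_n$ be the unique positive solution of
$$L(t)-(W+\kappa^0)t=hn.\tag{6}$$

**Theorem III.7 (All Logarithmic Orders).** *If $\Pi$ has a nonzero absolutely continuous component, then almost surely*
$$\imath_n=hn+(W+\kappa)t_n+O(n^{1-c}).$$

**Theorem III.8 (Gaussian Term).** *Let $h>0$, and let $a_n$ be a conditional median of $\imath_n$ given $\boldsymbol\Theta$. The conditional law of $(\imath_n-a_n)/\sqrt n$ given $\boldsymbol\Theta$ converges weakly, in probability, to $\mathcal N(0,\sigma^2)$. Moreover:*

1. *Suppose that $\mathbb EV^z=O(|z|^{-\epsilon})$ in the strip $|\Re z|\le1$ for some $\epsilon>0$, and that $0$ is the only root of $\mathbb EV^z=1$ with $\Re z\ge-\frac12$. Then $a_n$ may be replaced by $hn+(W+\kappa)t_n$.*
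2. *If $\Pi$ is carried by the permutations of one PMF, then $a_n$ may be replaced by a deterministic sequence.*

**Remark III.9.** The hypothesis of part 1 holds for Dirichlet priors with $(b-1)\gamma\le1$ and for Dirichlet$(2,2)$; see Appendix D. This covers every Dirichlet prior simulated in [3]. For $b=2$, part 2 covers all priors with $h>0$ and $W\equiv0$.

**Remark III.10 (Redundancy).** The proof gives (4) for every model prior, with $\imath_n^{\Pi'}$ and $\kappa_n^{\Pi'}$ and the same $W$. Pointwise redundancies are therefore deterministic to leading order. For example, by (13) below, the ideal LZ78 codelength $\sum_{j\le T_n}\ln(bj)$ almost surely exceeds $\imath_n$ by
$$\frac{hn}{\ln n}\Big(\ln\frac b{b-1}+\kappa_n^0-\kappa_n+o(1)\Big).$$

## IV. Roadmap of Proofs

From now on $h>0$, unless stated otherwise. We fix a model prior $\Pi'$, write $q=q^{\Pi'}$, and ignore nodes with $P_u=0$.

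### A. Additional Notation and Definitions

**Node subsequences.** After $\ell$ phrases, let $m_u=|y_u|$ for $u\in\mathcal Z_\ell$, and let $m_u=-1$ otherwise. The letter $a$ occurs $m_{ua}+1$ times in $y_u$, and this number is the size of the subtree at $ua$. Thus $P_u$ and $m_u$ are determined by the parameters and emissions of the strict ancestors of $u$. Given these, on $\{m_u=m\ge0\}$, the pair $(\Theta_u,y_u)$ is distributed as $(\Theta,Y^m)$.

**Poisson time.** As in Aldous and Shields [13], let the phrases arrive at the points $s_1<s_2<\cdots$ of an independent unit-rate Poisson process, and set $s_0=0$. Let $\mathcal Z(t)$ be the tree at time $t$. A node $u$ whose parent is present is added at rate $P_u$, so the birth times satisfy
$$\tau_\emptyset=0,\qquad \tau_{ua}=\tau_u+\mathsf e_{ua}/P_{ua},$$
with the exponentials independent of $\boldsymbol\Theta$. Put $Z_u=P_u\tau_u$ and $x_u=tP_u-Z_u$. Given the weights and birth times down to depth $k$, the subtrees rooted at depth $k$ are independent copies of the whole tree, run for times $x_u$. They are empty when $x_u<0$.

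**A typical path.** Draw one more string as in Construction II.2. Let $u_k$ be its prefix of length $k$, and let $w$ be its first prefix outside the current tree. Then $w$ is distributed as the next phrase, and
$$\mathbb E\sum_uP_uF_u=\mathbb E\sum_kF_{u_k}$$
for nonnegative functions $F_u$ of the tree process and its parameters. We write $P_k,Z_k,x_k,M_k$ for $P_{u_k},Z_{u_k},x_{u_k},m_{u_k}$. The ratios $V_k=P_k/P_{k-1}$ are i.i.d. copies of $V$.

After $\ell$ phrases, or at time $t$, respectively, we obtain the Markov chains
$$M_0=\ell,\quad M_{k+1}=\operatorname{Bin}(M_k,V_{k+1})-1;\qquad x_0=t,\quad x_{k+1}=V_{k+1}x_k-\mathsf e_{k+1}.$$
Each first becomes negative at step $|w|$. Also $Z_{k+1}=V_{k+1}Z_k+\mathsf e_{k+1}$, so $Z_k$ is stochastically smaller than $Z$. All moments of $Z$ are finite, since $\|V\|_p<1$. Finally,
$$(t+1)P_k\le(1+x_k^+)(1+Z_k).\tag{7}$$

**Per-phrase quantities.** Let $\mathcal F_j$ be generated by $\boldsymbol\Theta$ and the first $j$ phrases and arrival times. Define
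$$\eta_j=-\ln P_{w_j}-h|w_j|,\qquad \rho_j=\ln\frac{P_{w_j}}{Q^{\Pi'}(w_j|w_1\cdots w_{j-1})}.$$
The next phrase visits $u\in\mathcal Z_j$ with probability $P_u$. Hence
$$W_j:=\mathbb E[\eta_{j+1}|\mathcal F_j]=\sum_{u\in\mathcal Z_j}P_ug_u,\qquad \Delta_j:=\mathbb E[\rho_{j+1}|\mathcal F_j]=\sum_{u\in\mathcal Z_j}P_uD\big(\Theta_u\|q(\cdot|y_u)\big).$$
We write $W(t)$ and $\Delta(t)$ for their values in Poisson time, and set $A(t)=\int_0^t\Delta(s)\,ds$. A bar denotes conditional expectation given $\boldsymbol\Theta$.

### B. Proof Roadmap

Define the $(\mathcal F_\ell)$-martingales
$$G_\ell=\sum_{j\le\ell}(\eta_j-W_{j-1}),\qquad G'_\ell=\sum_{j\le\ell}\big[W_{j-1}+\rho_j-(W_{j-1}+\Delta_{j-1})(s_j-s_{j-1})\big].$$
Phrase $j$ contributes $h|w_j|+\eta_j+\rho_j$ to the log loss. This gives the exact identity
$$\imath^{\Pi'}_{N(\ell)}=hN(\ell)+\int_0^{s_\ell}W(t)\,dt+A(s_\ell)+G_\ell+G'_\ell.\tag{8}$$

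Section V shows that the integral and $A$ produce $W$ and $\kappa$, respectively. In Section VI we apply (8) twice. For $\Pi'=\Pi^0$, its left side is a known function of $\ell$, which determines the number of phrases. For $\Pi'=\Pi$, it then determines $\imath_n$. The martingale $G$ produces the Gaussian term, and $G'$ is negligible.

## V. Asymptotics of the Per-Phrase Log Loss

### A. Moments and Concentration

The following two lemmas are proved in Appendix B.

**Lemma V.1 (Moments).** *For $p\ge1$, $j\ge1$ and $t>0$,*
$$\|W\|_p+\|W_{j-1}\|_p\le Cp,\qquad \|\eta_j\|_p+\big\||w_j|\big\|_p\le Cp\ln(j+1),$$
$$\|\Delta_{j-1}\|_2\le\|\rho_j\|_2\le C,\qquad \|W-W(t)\|_2^2\le C\sqrt{\ln(t+2)}/t.$$

**Lemma V.2 (Concentration Given the Parameters).** *For $t\ge0$,*
$$\Big\|\frac{d\bar\Delta}{dt}(t)\Big\|_2\le\frac{C\ln(t+2)}{t+1},\qquad \|\Delta(t)-\bar\Delta(t)\|_2\le\frac{C\ln(t+2)}{\sqrt{t+1}},\qquad \|A(t)-\bar A(t)\|_2\le C\sqrt t.$$

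### B. Convergence of the Mean

Let $\delta(t)=\mathbb E\Delta(t)$, with $\delta(t)=0$ for $t<0$. Let $\mu$ be the law of $-\ln V$, and let $U=\sum_{k\ge0}\mu^{*k}$ be its renewal measure. An atom of $\mu$ at zero only multiplies $U$ by a constant, so the usual renewal theorems apply.

**Lemma V.3.** *The function $\varphi$ is finite and continuous, and $\delta(t)-\varphi(\ln t)\to0$ as $t\to\infty$. If, for some $\beta\in(0,\frac34]$,*
$$\int_{[0,\infty)}e^{\beta y}\,\big|U(dy)-h^{-1}dy\big|<\infty,\tag{9}$$
*then $\delta(t)=\varphi+O(t^{-\beta})$.*

*Proof.* Splitting at the root gives, for all real $t$,
$$\delta(t)=\tilde r(t)+\mathbb E\,\delta(tV-\mathsf e).\tag{10}$$
Lemma A.1 gives $\tilde r(t)\le C/(1+t)$ for $t\ge0$. By Lemmas V.1 and V.2, $\delta$ is bounded and $|\delta'(t)|\le C(1+t)^{-3/4}$ on $[0,\infty)$. Considering $\mathsf e\le x/2$ and $\mathsf e>x/2$ separately, we get
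$$\mathbb E|\delta(x-\mathsf e)-\delta(x)|\le C(1+x)^{-3/4}\qquad(x\ge0).\tag{11}$$

Put $J(t)=\delta(t)-\mathbb E\delta(tV)$ for $t>0$. This function is continuous. The derivative bound, (10), (11) and $\mathbb EV^{-3/4}\le b$ give $|J(t)|\le C\min(t,t^{-3/4})$. Since $V_1\cdots V_k\to0$, telescoping yields
$$\delta(e^s)=\delta(0)+\int J(e^{s-y})\,U(dy).\tag{12}$$

In the non-lattice case, the key renewal theorem [14, Ch. V] shows that (12) tends to a constant $\psi$. In the lattice case, $U(\{j\lambda\})\to\lambda/h$. Then (12) differs by $o(1)$ from the continuous periodic function
$$\psi(s)=\delta(0)+\frac\lambda h\sum_{j\in\mathbb Z}J(e^{s+j\lambda}).$$
Under (9), which excludes the lattice case, the bound $|J(t)|\le Ct^{-\beta}$ makes the error $O(e^{-\beta s})$.

It remains to show that $\psi=\varphi$. Take $V,Z,\mathsf e$ independent, and put $Z'=VZ+\mathsf e$, which has the law of $Z$. Evaluating (10) at $y-Z$ gives
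$$\mathbb E\,\tilde r(y-Z)=\mathbb E\,\delta(y-Z')-\mathbb E\,\delta(yV-Z').$$
Both terms on the right are $O(y)$ as $y\downarrow0$, because $\Pr\{Z'\le y\}\le y$. In the non-lattice case, a change of variables and dominated convergence give, as $T\to\infty$,
$$\int_0^T\mathbb E\,\tilde r(y-Z)\frac{dy}y=\mathbb E\int_V^1\delta(Tv-Z')\frac{dv}v\longrightarrow h\psi.$$
The left side tends to $\mathbb E\int_0^\infty\tilde r(x)(x+Z)^{-1}dx$, which is $h\varphi$ by (2).

In the lattice case, sum instead over $y=e^{s+j\lambda}$ with $j\le j_0$. The right side telescopes to $(-\ln V)/\lambda$ terms, each tending to $\psi(s)$ as $j_0\to\infty$. This gives (3). ∎

### C. Almost Sure Convergence

**Theorem V.4.** *Almost surely, $A(t)=t\,\kappa^{\Pi'}(\ln t)+o(t)$. Under (9), the error is $O(t^{1-c})$.*

*Proof.* Let $t\ge16$ and $k=\lfloor\ln t/(4\ln b)\rfloor$. By (7), the nodes of depth less than $k$ make a nonnegative contribution to $\Delta(t)$ with mean
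$$\sum_{i<k}\mathbb E\,\tilde r(x_i)\le\frac Ct\sum_{i<k}\mathbb E\frac{1+Z_i}{P_i}\le\frac{Ckb^k}t.$$
Here we used $Z_i\le\mathsf e_1+\dots+\mathsf e_i$ and $\mathbb E[1/V]\le b$.

The other nodes contribute $\sum_{|u|=k}P_u\Delta^{(u)}(x_u)$, where the $\Delta^{(u)}$ are independent copies of $\Delta$ that vanish at negative times. This sum differs from $\sum_{|u|=k}P_u\delta(x_u)$ by a variable with second moment at most $Cd^k$.

Call a node of depth $k$ *good* if $tP_u\ge t^{1/2}$ and $Z_u\le t^{1/4}$. The expected total weight of the other nodes of that depth is at most $b^kt^{-1/2}+Ct^{-1/4}$. In both the lattice and non-lattice cases, $\varphi(\ln(tP_u))=\varphi(\ln t)$. So for a good node, the bound on $\delta'$ gives
$$|\delta(x_u)-\varphi(\ln t)|\le\epsilon(t):=\sup_{y\ge\sqrt t}|\delta(y)-\varphi(\ln y)|+Ct^{-1/8}.$$

The weights at depth $k$ sum to one. Therefore $\zeta(t)=(|\Delta(t)-\varphi(\ln t)|-\epsilon(t))^+$ satisfies $\mathbb E\zeta(t)\le Ct^{-2c}$ for some $c\in(0,1)$. It follows that $\int_{16}^\infty\zeta(t)t^{c-1}dt<\infty$ almost surely, and hence that $\int_{16}^T\zeta(t)\,dt=O(T^{1-c})$.

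By Lemma V.3, $\epsilon(t)\to0$, at a polynomial rate under (9). Since $\int_0^T\varphi(\ln t)\,dt=T\kappa^{\Pi'}(\ln T)$, the theorem follows. ∎

## VI. Log Probability, Entropy, and Fluctuations

### A. The Shannon–McMillan–Breiman Expansion

*Proof of Theorem III.3.* First let $h=0$. Every $\Theta_u$ is a vertex of the simplex, so all the $\xi_j$ equal a single string whose letters are i.i.d. with PMF $\mathbb E\Theta$. Phrase $j$ is its prefix of length $j$. Thus $T_n$ is deterministic, $T_n\sim\sqrt{2n}$, and $X^n$ is a one-to-one function of the first $T_n$ letters of that string. The strong law of large numbers gives the claim.

Now let $h>0$. Under $\Pi^0$ we have $b\gamma=1+\gamma$, so
$$q(a|y_u)=\frac{m_{ua}+1+\gamma}{m_u+1+\gamma}.$$
Along phrase $j$, these ratios telescope to $\gamma/(j+\gamma)=1/((b-1)j+1)$. This is the classical reading of LZ78 as a probability assignment; see [15], [16]. By Stirling's formula and monotonicity in $n$,
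$$\imath_n^{\Pi^0}=L(T_n)+O(\ln n).\tag{13}$$

By Lemma V.1, the $j$th increments of $G$ and $G'$ have second moments $O(\ln^2(j+1))$. The strong law for martingales gives $G_\ell,G'_\ell=o(\ell^{2/3})$ almost surely, and likewise $s_\ell-\ell=o(\ell^{2/3})$. The Borel–Cantelli lemma gives $|w_j|,\eta_j,\rho_j=o(j^{2/3})$.

Lemma V.1 also gives $\mathbb E\int_1^\infty|W(t)-W|\,t^{-2/3}dt<\infty$. So $\int_0^TW(t)\,dt=WT+O(T^{2/3})$ almost surely.

Insert these estimates and Theorem V.4 into (8), noting that $t\mapsto t\kappa^{\Pi'}(\ln t)$ is Lipschitz. The loss $\imath_n^{\Pi'}$ lies between its values at $N(T_n)$ and $N(T_n+1)$. Hence, almost surely,
$$\imath_n^{\Pi'}=hn+T_n\big(W+\kappa^{\Pi'}(\ln T_n)\big)+o(T_n).\tag{14}$$
Taking $\Pi'=\Pi^0$ and using (13), we obtain
$$hn=L(T_n)-T_n\big(W+\kappa^0(\ln T_n)\big)+o(T_n).\tag{15}$$
Thus $T_n\sim hn/\ln n$. Since $\kappa^{\Pi'}$ is bounded and uniformly continuous, (14) gives (4). ∎

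*Proof of Theorem III.7.* Here $h>0$, and $\mu$ has a nonzero absolutely continuous component and a finite exponential moment. For such a law, Stone's decomposition [14, Sec. VII.2] writes $U=U_1+U_2$. The measure $U_1$ has a bounded density $h^{-1}+O(e^{-cy})$, and $U_2$ is finite with $U_2([y,\infty))=O(e^{-cy})$.

So (9) holds, and the errors in (14) and (15) are $O(n^{1-c})$. Comparing (15) with (6) gives $T_n=t_n+O(n^{1-c})$. Substituting this into (14) finishes the proof. ∎

### B. Finite-Sample Bounds

*Proof of Theorem III.4.* We show that
$$\|\imath_n-hn\|_p\le Cp\,n/\ln n\qquad(p\ge2,\ n\ge2).\tag{16}$$
Markov's inequality, with $p$ proportional to $x$, then gives (5). Uniform integrability gives the $L^p$ convergence. Since phrases are distinct, $T_n+1\le\bar\ell:=\lceil Cn/\ln n\rceil$ deterministically.

*Comparison with known parameters.* Let $\jmath_n$ be the negative log probability of $X^n$ given $\boldsymbol\Theta$, and let $\imath_n^{\rm u}$ be the log loss of the uniform prior. Likelihood ratios have mean at most one, so
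$$\mathbb Ee^{\jmath_n-\imath_n}\le1,\qquad\mathbb Ee^{\imath_n-\imath_n^{\rm u}}\le1.$$
The positive parts of the two exponents therefore have $L^p$ norm at most $Cp$.

On words of length $m$, the uniform mixture dominates every i.i.d. law up to a factor $(m+1)^{b-1}$. Hence $\imath_n^{\rm u}-\jmath_n\le(b-1)\Sigma_{\bar\ell}$, where $\Sigma_\ell=\sum_{u\in\mathcal Z_\ell}\ln(m_u+1)$. One phrase increases $\Sigma$ by at most $\sum_{k<|w|}(M_k+1)^{-1}$. Lemma A.2 now gives $\|\Sigma_{\bar\ell}\|_p\le Cp\bar\ell$, and so $\|\imath_n-\jmath_n\|_p\le Cp\bar\ell$.

*Deviation of $\jmath_n$.* Since $\mathbb Ee^{\jmath_n}\le b^n$, we have $\|\jmath_n-hn\|_p\le C(n+p)$. This suffices when $p\ge\ln n$.

Let $2\le p<\ln n$. The nonempty proper prefixes of a phrase are earlier phrases, so $|w_{T_n+1}|\le\sqrt{2n}+1$. Since $\jmath_n$ is nondecreasing in $n$,
$$|\jmath_n-hn|\le\max_{\ell\le\bar\ell}|G_\ell|+\sum_{j<\bar\ell}|W_j|+h(\sqrt{2n}+1).$$
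By Lemma V.1, the sum has $L^p$ norm at most $Cp\bar\ell$. By the Doob and Burkholder inequalities, the maximum has $L^p$ norm at most $Cp^2\bar\ell^{1/2}\ln n\le C\sqrt n\ln^3n$. This proves (16). ∎

*Proof of Corollary III.5.* The first two formulas follow from $L^2$ convergence in (4). For the third, at most $e^x$ strings have probability at least $e^{-x}$. Conversely, any set of at most $e^x$ strings has probability at most $\Pr\{\imath_n\le x+\ln n\}+1/n$. Apply (4) to both bounds. ∎

### C. The Gaussian Term

Let $t^*$ solve $t^*\ln t^*=hn$, and put $S=s_{T_n}$. By (15), both $T_n$ and $S$ equal $t^*(1+O(1/\ln n))$ almost surely. Note that $\sqrt{t^*}(\ln n)^{1/4}=o(\sqrt n)$. The next lemma is proved in Appendix C.

**Lemma VI.1.** *The conditional law of $G_{T_n}/\sqrt n$ given $\boldsymbol\Theta$ converges weakly, in probability, to $\mathcal N(0,\sigma^2)$.*

*Proof of Theorem III.8.* Fix a large $\alpha$, and let $I=\{t:|t-t^*|\le\alpha t^*/\ln n\}$. Integrating the first two bounds of Lemma V.2 over $I$, starting from $t^*$, gives
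$$\mathbb E\sup_I\bar\Delta\le C_\alpha,\qquad \mathbb E\sup_I|A-\bar A|\le C_\alpha\sqrt{t^*}.\tag{17}$$
The upper limit of $\Pr\{S\notin I\}$ tends to zero as $\alpha\to\infty$.

By Doob's inequality, $G'_{T_n}$ and $S-T_n$ are $O_P(\sqrt{t^*})$. Lemma V.1 gives
$$\int_0^{2t^*}|W(t)-W|\,dt=o_P(\sqrt n),\qquad \max_{j\le2t^*}(|w_j|+|\eta_j|+|\rho_j|)=O_P(\sqrt{t^*}).$$
For the maximum, use fourth moments for the first two terms and second moments for the third. So (8) becomes
$$\imath_n^{\Pi'}=hn+WS+\bar A(S)+G_{T_n}+o_P(\sqrt n).\tag{18}$$

We now replace $S$ by a function of $\boldsymbol\Theta$. Write $A^0,\Delta^0$ for the quantities attached to $\Pi^0$, and $A,\Delta$ for those attached to $\Pi$. Define
$$F(t)=L(t)-Wt-\bar A^0(t),\qquad \hat t=\min\big(2t^*,\ \inf\{t:F(t)\ge hn\}\big).$$
Since $\bar A^0$ is nondecreasing and $\mathbb E\bar A^0(t)\le Ct$, we have $F(t)=t\ln t+O_P(t^*)$ uniformly on $[0,2t^*]$. Hence $\hat t\in I$ and $F(\hat t)=hn$, with probability arbitrarily close to one when $\alpha$ and $n$ are large.

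By (13), (18) and Lemma VI.1, $F(S)=hn+O_P(\sqrt{t^*}\ln n)$. By (17), uniformly on $I$,
$$F'(t)=\ln((b-1)t)-W-\bar\Delta^0(t)=(1+o_P(1))\ln n.$$
Therefore $S-\hat t=O_P(\sqrt{t^*})$. Using (17) and (18) for $\Pi$, we conclude that
$$\imath_n=\big[hn+W\hat t+\bar A(\hat t)\big]+G_{T_n}+o_P(\sqrt n).\tag{19}$$

The bracket is a function of $\boldsymbol\Theta$, so Lemma VI.1 gives the limit theorem with the bracket as centering. The limit law has the unique median $0$, so the bracket equals $a_n+o_P(\sqrt n)$. Parts 1 and 2 are proved in Appendix D. ∎

## VII. Conclusion

The Shannon–McMillan–Breiman property of the LZ78 source holds without any condition on the prior. When $h>0$, the correction per phrase converges in the sense of (4) to a random entropy imbalance plus a deterministic learning cost. Given the node parameters, what remains is Gaussian at scale $\sqrt n$.

Two degenerate cases remain open at finer scales. For $b\ge3$, $H(\Theta)$ can be constant without $\Pi$ being carried by the permutations of one PMF. Then $W=0$, and outside part 1 of Theorem III.8 we do not identify the unconditional limit law. Also, when $\sigma=0$, Theorem III.8 only shows that the conditional fluctuations are $o_P(\sqrt n)$.

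## Appendix A: Estimates at One Node and Along a Path

**Lemma A.1.** *For every model prior, $m\ge0$ and $1\le p<\infty$,*
$$\big\|D(\Theta\|q(\cdot|Y^m))\big\|_p\le\frac{C_p}{m+1},\qquad \mathbb E\ln^2\frac{\Theta[Y_{m+1}]}{q(Y_{m+1}|Y^m)}\le\frac C{m+1}.$$

*Proof.* We may assume $p\ge2$. Fix a letter $a$, and write $\theta=\Theta[a]$ and $\hat\theta=q(a|Y^m)$. Almost surely $\hat\theta=0$ implies $\theta=0$, and we omit such terms. We claim that
$$\big\|\theta^{1/2}-\hat\theta^{1/2}\big\|_p\le C_p(m+1)^{-1/2},\qquad \mathbb E[\theta/\hat\theta]\le C.\tag{20}$$

The first bound is trivial for $m=0$. For $m\ge1$, let $B$ count the letter $a$ in $Y^m$, and put $f=B/m$. The difference $|\sqrt B-\sqrt{m\theta}|$ is at most $|B-m\theta|/\sqrt{m\theta}$ when $m\theta\ge1$, and at most $\sqrt B+1$ otherwise. Binomial moment bounds give $\|\sqrt f-\sqrt\theta\|_p\le C_pm^{-1/2}$.

If $\Pi'=\Pi$, then $\hat\theta=\mathbb E[\theta|Y^m]$. So $\mathbb E[\theta/\hat\theta]\le1$, and the conditional triangle inequality in $L^2$ gives
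$$|\hat\theta^{1/2}-\sqrt f|\le\mathbb E\big[(\sqrt\theta-\sqrt f)^2\,\big|\,Y^m\big]^{1/2}.$$
Conditional Jensen then yields (20).

If $\Pi'$ is Dirichlet, then $|\hat\theta-f|\le C/m$ and $\hat\theta\ge c(B+1)/(m+1)$. Since $\mathbb E[\theta/(B+1)\mid\Theta]\le1/(m+1)$, we again get (20).

For $x\ge0$, both $x\ln x-x+1$ and $x\ln^2x$ are at most $C(\sqrt x-1)^2(1+\ln^+x)^2$. Set $x=\theta/\hat\theta$, multiply by $\hat\theta$, and sum over $a$. By (20), each moment of $\ln^+x$ is bounded uniformly in $m$. The Cauchy–Schwarz inequality finishes the proof. ∎

**Lemma A.2.** *After $\ell$ phrases, for $p\ge1$,*
$$\Pr\{|w|>k\}\le(\ell+1)d^k,\qquad\Big\|\sum_{k<|w|}\frac1{M_k+1}\Big\|_p\le Cp.$$
*At time $t$, put $\omega_k=\|(1+Z_k)\mathbf 1\{k\le|w|\}\|_2$. Then, for every $\epsilon>0$,*
$$\sum_k(\omega_k+\omega_k^2)\le C\ln(t+2),\qquad \mathbb E\sum_{k<|w|}(1+x_k)^{-\epsilon}\le C_\epsilon.$$

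*Proof.* The first bound follows from $\mathbb E[M_{k+1}+1|M_k]\le d(M_k+1)$.

For $m\ge0$, Jensen's inequality gives
$$\mathbb E\Big[\frac1{M_{k+1}+2}\,\Big|\,M_k=m\Big]-\frac1{m+2}\ge\frac1{dm+1}-\frac1{m+2}\ge\frac{1-d}{m+2}.$$
Summing over $k$ shows that $\sum_{k<|w|}(M_k+1)^{-1}$ has mean at most $2/(1-d)$ from every initial state. For integer $p$, expand its $p$th power into ordered sums and apply the Markov property, as in Khas'minskii's lemma. The $p$th moment is then at most $p!\,(2/(1-d))^p$.

Averaging the first bound over the number of phrases gives $\Pr\{|w|>k\}\le(t+1)d^k$ at time $t$. By Cauchy–Schwarz, $\omega_k\le C\min(1,(t+1)d^{k-1})^{1/4}$, which gives the third bound.

Finally, $x_k$ decreases until it becomes negative. The event $\{V_{k+1}\le d,\ \mathsf e_{k+1}\ge1\}$ has a fixed positive probability, and on it $1+x_{k+1}<d(1+x_k)$ whenever $x_k\ge0$. So $1+x_k$ spends a bounded expected time in each interval $[d^{-i},d^{-i-1})$, $i\ge0$. Summing over $i$ gives the last bound. ∎

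## Appendix B: Proofs of Lemmas V.1 and V.2

*Proof of Lemma V.1.* In $W$ or $W_j$, the contribution of depth $k$ is bounded by $\ln b$. By orthogonality, its second moment is at most $d^k\ln^2b$. For $p\ge2$, its $L^p$ norm is thus at most $d^{k/p}\ln b$, and these norms sum to at most $Cp$.

There are $(b-1)j+1$ possible values of phrase $j$ given the earlier ones, so $\mathbb E[1/P_{w_j}]\le(b-1)j+1$. Together with the tail bound in Lemma A.2, this gives the bounds on $\eta_j$ and $|w_j|$.

Write $\rho_{\ell+1}$ as the sum of its one-symbol log likelihood ratios along the typical path. Condition on the parameters, emissions and path letters at $u_0,\dots,u_{k-1}$. By Lemma A.1, the $k$th term then has mean $r_{M_k}\le C/(M_k+1)$ and second moment at most $C/(M_k+1)$. Lemma A.2 bounds in $L^2$ both the sum of the conditional means and the remaining martingale. So $\|\rho_j\|_2\le C$, and conditional Jensen gives the bound on $\Delta_{j-1}$.

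Lastly, orthogonality and the Markov property at step $|w|$ give
$$\|W-W(t)\|_2^2\le C\,\mathbb E\sum_{u\notin\mathcal Z(t)}P_u^2=C\,\mathbb E\sum_{k\ge|w|}P_k=\frac{C\,\mathbb EP_w}{1-d}.$$
Now $tP_w<Z_{|w|}$, and $\mathbb EZ_{|w|}\le(\sum_k\omega_k^2)^{1/2}\le C\sqrt{\ln(t+2)}$. ∎

*Proof of Lemma V.2.* Let $R(t)=\sum_{s_j\le t}\rho_j$. The tree determines the letter counts at every node, and $q$ is exchangeable. So $R(t)$ and $\Delta(t)$ are functions of $(\boldsymbol\Theta,\mathcal Z(t))$. For either of these functions $\Phi$, let $\nabla\Phi$ be its change when the next phrase $w$ is added. We claim that
$$\frac{d\bar\Phi}{dt}=\mathbb E[\nabla\Phi|\boldsymbol\Theta],\qquad \operatorname{Var}(\Phi|\boldsymbol\Theta)\le t\,\mathbb E[(\nabla\Phi)^2|\boldsymbol\Theta].\tag{21}$$
The identity follows by differentiating the Poisson mixture over the number of phrases.

Given $\boldsymbol\Theta$, the pairs $(s_j,\xi_j)$ with $s_j\le t$ form a Poisson process of total intensity $t$. The Poincaré inequality [17, Thm. 18.7] bounds the variance of a square-integrable functional by the integral, against the intensity, of the mean squared effect of inserting one point.

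So insert a string at any time in $[0,t]$. From then on, the perturbed tree is the original tree plus one leaf $v$. This leaf moves only when a later string creates $v$ in the original tree. That string then creates a child $va$ in the perturbed tree. The original process never reads the letter $a$, so $a$ has law $\Theta_v$, independently of the original phrases.

The extra leaf therefore follows a typical path until it leaves $\mathcal Z(t)$, and has the same conditional law as $w$. This is an instance of the abelian property of Diaconis and Fulton [18], and it proves (21).

Adding $w$ changes only the terms of $\Delta(t)$ at $u_k$ with $k\le|w|$. Given the path down to $u_k$ and its birth times, $M_k$ is Poisson with mean $x_k$ when $x_k\ge0$. By Lemma A.1, the change at $u_k$ has conditional second moment at most $CP_k^2/(1+x_k^+)^2$. By (7) and Lemma A.2,
$$\|\nabla\Delta(t)\|_2\le\frac C{t+1}\sum_k\omega_k\le\frac{C\ln(t+2)}{t+1}.$$
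With (21), this gives the first two bounds.

For the third, Lemma V.1 gives $\|\nabla R\|_2\le C$, so $\|R(t)-\bar R(t)\|_2\le C\sqrt t$. Moreover, $A$ is the compensator of $R$. Hence $\bar R=\bar A$ and $\|R(t)-A(t)\|_2^2=\int_0^t\|\nabla R(s)\|_2^2\,ds\le Ct$. ∎

## Appendix C: Proof of Lemma VI.1

Put $\eta(u)=-\ln P_u-h|u|$ and
$$g'_u=\sum_a\Theta_u[a](\ln\Theta_u[a]+h)^2-\sigma^2.$$
The variable $g'_u$ is bounded and centered. Telescoping $\eta(u)^2-\sigma^2|u|$ along the next phrase gives
$$\mathbb E\big[\eta_{j+1}^2-\sigma^2|w_{j+1}|\,\big|\,\mathcal F_j\big]=\sum_{u\in\mathcal Z_j}P_u\big(2\eta(u)g_u+g'_u\big).$$
The terms on the right are orthogonal. By Cauchy–Schwarz, the second moment of their sum is at most
$$C\sum_k\mathbb E\big[P_k(1+\eta(u_k)^2)\big]\le C\sum_k(1+k^2)\|V\|_2^k<\infty.$$
In particular, $\mathbb E\eta_j^2\le C\ln(j+1)$.

The martingale $N(\ell)-\sum_{j\le\ell}\mathbb E[\,|w_j|\mid\mathcal F_{j-1}]$ is $O_P(\sqrt\ell\ln\ell)$, and $\mathbb EW_j^2\le C$. Hence the predictable quadratic variation of $G$ satisfies
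$$\langle G\rangle_\ell=\sigma^2N(\ell)+O_P(\ell).$$
By (15), $N(\ell)\sim h^{-1}\ell\ln\ell$ almost surely. So at $\ell^*=\lfloor t^*\rfloor$ we have $\langle G\rangle_{\ell^*}/n\to\sigma^2$ in probability. The fourth moments of the first $\ell^*$ increments sum to $O(n\ln^3n)=o(n^2)$, which gives the Lindeberg condition.

These are the hypotheses of the martingale central limit theorem [19, Cor. 3.1]. Since $\boldsymbol\Theta$ is $\mathcal F_0$-measurable, $G$ remains a martingale given $\boldsymbol\Theta$. Every subsequence has a further subsequence along which both hypotheses hold conditionally for almost every $\boldsymbol\Theta$. This proves the claim for $G_{\ell^*}$.

Finally, for $0<\epsilon<1$ and large $n$, Doob's inequality gives
$$\mathbb E\max_{|\ell-\ell^*|\le\epsilon\ell^*}(G_\ell-G_{\ell^*})^2\le C\epsilon n.$$
Since $T_n/\ell^*\to1$, it follows that $G_{T_n}-G_{\ell^*}=o_P(\sqrt n)$. ∎

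## Appendix D: The Explicit Centerings in Theorem III.8

*Proof of part 1.* Let $\hat\mu(z)=\mathbb EV^z$, which is analytic for $\Re z>-1$. By the decay hypothesis, $1-\hat\mu$ has finitely many zeros in $-\frac34\le\Re z\le1$. Choose $\frac12<\beta<\beta'<\frac34$ so that $0$ is its only zero with $\Re z\ge-\beta'$.

For an integer $k>1/\epsilon$, the measure $\sum_{i\ge k}\mu^{*i}$ has Laplace transform $\hat\mu^k/(1-\hat\mu)$. This function is integrable on the lines $\Re z=1$ and $\Re z=-\beta'$, and has residue $1/h$ at $0$. Inverting and shifting the contour shows that the measure has density $h^{-1}+O(e^{-\beta'y})$. Since also $\mathbb EV^{-\beta}<\infty$, condition (9) holds. So $\delta(t)=\kappa^{\Pi'}+O((1+t)^{-\beta})$.

Let $f(t)=\operatorname{Var}\bar\Delta(t)$, with $f=0$ at negative times. The variable $\bar\Delta(t)$ is the sum of a root term and
$$\sum_a\Theta_\emptyset[a]\int_0^\infty e^{-s}\bar\Delta^{(a)}\big(t\Theta_\emptyset[a]-s\big)\,ds,$$
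where the $\bar\Delta^{(a)}$ are independent copies of $\bar\Delta$. The root term is a function of $\Theta_\emptyset$ with $L^2$ norm at most $C/(1+t)$.

Condition on $\Theta_\emptyset$. By (11) and the inequality $\theta(1+t\theta)^{-\beta}\le(1+t)^{-\beta}$, the conditional mean is within $C(1+t)^{-\beta}$ of $\kappa^{\Pi'}$ in $L^2$. Bounding the conditional variance by independence and Jensen's inequality, we get
$$f(t)\le C(1+t)^{-2\beta}+\mathbb E[Vf(tV-\mathsf e)].$$
Since $f$ is bounded and $\mathbb EP_k\to0$, we may iterate. By (7), Cauchy–Schwarz and Lemma A.2,
$$f(t)\le C\,\mathbb E\sum_{k<|w|}\frac{P_k}{(1+x_k)^{2\beta}}\le\frac C{t+1}\,\mathbb E\sum_{k<|w|}\frac{1+Z_k}{(1+x_k)^{2\beta-1}}\le\frac{C\sqrt{\ln(t+2)}}{t+1}.$$

Integrating gives $\sup_{t\le2t^*}|\bar A(t)-\kappa^{\Pi'}t|=o_P(\sqrt n)$. For $\Pi'=\Pi^0$, comparison with (6) shows that $\hat t-t_n=o_P(\sqrt n)$. For $\Pi'=\Pi$, the bracket in (19) then equals $hn+(W+\kappa)t_n+o_P(\sqrt n)$. ∎

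*Dirichlet priors.* Here $V\sim\operatorname{Beta}(\gamma+1,(b-1)\gamma)$, and Stirling's formula gives $\hat\mu(z)=O(|z|^{-(b-1)\gamma})$ in the strip. If $(b-1)\gamma\le1$, expanding $(1-v)^{(b-1)\gamma-1}$ in the density gives
$$\hat\mu(z)=\sum_{j\ge0}\frac{c_j}{\gamma+1+j+z},\qquad c_j\ge0.$$
For $\Re z>-1$, this is non-real off the real axis and strictly decreasing on it. So $0$ is the only root there. For Dirichlet$(2,2)$, $\hat\mu(z)=12/((z+3)(z+4))$, and the roots are $0$ and $-7$.

*Proof of part 2.* Here $W=0$. Relabel the children of each node in decreasing order of probability, breaking ties by a fixed rule. The new label of a node depends only on the parameters of its strict ancestors. So the relabelled parameters are still i.i.d., while the weights become deterministic. In particular, the probabilities $\pi_u(m)=\Pr\{m_u=m\text{ at time }t\mid\boldsymbol\Theta\}$ are deterministic, and
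$$\bar A(t)=\bar R(t)=\sum_u\sum_{m\ge0}\pi_u(m)\,D\big(\Theta_u^{\otimes m}\,\|\,q\big).$$

For $\Pi^0$, the divergences are deterministic by symmetry, so $\hat t$ is deterministic. For $\Pi$, they are bounded by a constant, because $\Pi$ has finite support and $q^\Pi\ge\Pi(\{\theta\})\theta^{\otimes m}$. The terms for different $u$ are independent, so
$$\operatorname{Var}\bar A(t)\le C\,\mathbb E|\mathcal Z(t)|=C(t+1).$$
The bracket in (19) is therefore $hn+\mathbb EA(\hat t)+o_P(\sqrt n)$. ∎

## Appendix E: Proof of Proposition III.6

Splitting (1) at the root gives
$$W=g_\emptyset+\sum_a\Theta_\emptyset[a]\,W^{(a)},\tag{22}$$
where the $W^{(a)}$ are independent copies of $W$, independent of $\Theta_\emptyset$.

*Part 1.* Here $\operatorname{Var}W>0$. Suppose that the largest atom of $W$ has mass $\alpha>0$, attained on the finite set $E$, and fix $x\in E$. By (22), $\Pr\{W=x|\Theta_\emptyset\}\le\alpha$, so equality holds almost surely.

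Take a non-vertex value $\theta$ for which equality holds, and a letter $a$ with $\theta[a]>0$. Equality forces
$$x-g_\emptyset-\sum_{a'\ne a}\theta[a']W^{(a')}\in\theta[a]E\quad\text{almost surely}.$$
So $W$ takes finitely many values, and at least two. But for every non-vertex $\Theta_\emptyset$, the right side of (22) then takes strictly more values than $W$ does. This is a contradiction.

If $W$ were $\mathcal N(0,v)$, then (22) would give, for every $s>0$,
$$\mathbb E\exp\big(sg_\emptyset-\tfrac12s^2v(1-\|\Theta_\emptyset\|_2^2)\big)=1.$$
The integrand is bounded uniformly in $s$, because $\|\Theta_\emptyset\|_2$ is bounded away from $1$ on $\{g_\emptyset>0\}$. It tends to zero as $s\to\infty$, including at the vertices, where $g_\emptyset=-h$. This contradicts dominated convergence.

*Part 2.* If $\Pi$ is not a point mass, then $r_0=I(\Theta;Y_1)>0$. Hence $\inf\kappa>0$, by (2) or by (3) and continuity. If $W\equiv0$, the claim follows from (4). Otherwise $W$ has no atoms, so the event $\{W+\kappa_n\to0\}$ has probability zero, and (4) again applies.

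*Part 3.* Suppose that a vertex has mass $\pi>0$. With probability $\pi^k$, the first $k$ nodes along the corresponding constant path all carry that vertex. On this event, $W$ is $-kh$ plus an independent copy of itself. Thus
$$\Pr\{W\le-kh\}\ge\pi^k\Pr\{W\le0\},$$
and $\Pr\{W\le0\}>0$ because $W$ is centered. Take $k$ to be the least integer with $h(kh-\sup\kappa)>x$, and apply (4). ∎

## References

[1] J. Ziv and A. Lempel, "Compression of individual sequences via variable-rate coding," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[2] N. Sagan and T. Weissman, "A family of LZ78-based universal sequential probability assignments," arXiv:2410.06589.

[3] N. Sagan, A. Dembo, M. Ho, and T. Weissman, "The LZ78 source," arXiv:2503.10574.

[4] I. Kontoyiannis and S. Verdú, "Optimal lossless data compression: Non-asymptotics and asymptotics," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[5] G. Louchard and W. Szpankowski, "On the average redundancy rate of the Lempel–Ziv code," *IEEE Trans. Inf. Theory*, vol. 43, 1997.

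[6] L. Devroye, "Universal limit laws for depths in random trees," *SIAM J. Comput.*, vol. 28, 1999.

[7] U. Rösler, "A limit theorem for 'Quicksort'," *RAIRO Inform. Théor. Appl.*, vol. 25, 1991.

[8] M. Régnier, "A limiting distribution for quicksort," *RAIRO Inform. Théor. Appl.*, vol. 23, 1989.

[9] N. Broutin and C. Holmgren, "The total path length of split trees," *Ann. Appl. Probab.*, vol. 22, 2012.

[10] C. Holmgren, J. Ischebeck, and S. Janson, "Fringe subtrees of split trees and fractional split trees," arXiv:2603.21780.

[11] R. Neininger, "Refined Quicksort asymptotics," arXiv:1207.4556.

[12] R. Grübel and Z. Kabluchko, "A functional central limit theorem for branching random walks, almost sure weak convergence, and applications to random trees," arXiv:1410.0469.

[13] D. Aldous and P. Shields, "A diffusion limit for a class of randomly-growing binary trees," *Probab. Theory Related Fields*, vol. 79, 1988.

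[14] S. Asmussen, *Applied Probability and Queues*, 2nd ed. Springer, 2003.

[15] G. G. Langdon, "A note on the Ziv–Lempel model for compressing individual sequences," *IEEE Trans. Inf. Theory*, vol. 29, 1983.

[16] M. Feder, "Gambling using a finite state machine," *IEEE Trans. Inf. Theory*, vol. 37, 1991.

[17] G. Last and M. Penrose, *Lectures on the Poisson Process*. Cambridge Univ. Press, 2017.

[18] P. Diaconis and W. Fulton, "A growth model, a game, an algebra, Lagrange inversion, and characteristic classes," *Rend. Sem. Mat. Univ. Politec. Torino*, vol. 49, 1991.

[19] P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application*. Academic Press, 1980.
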